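# Thin points of super-Brownian motion and of the Brownian sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in every dimension $d\ge2$, the least mass given by the occupation measure of super-Brownian motion to a ball of radius $r$ centred in its range is asymptotic to an explicit multiple of $r^4(\log 1/r)^{-3}$. We also compute the Hausdorff dimension spectrum of the corresponding thin points. The constant does not depend on $d$ when $d\geq4$. In dimensions 2 and 3 it is determined by the dimension of the boundary of the range. Finally, we prove that the least volume of a ball of radius $r$ in the Brownian sphere is asymptotic to $\frac{27}{512}\,r^4(\log 1/r)^{-3}$.

## 1 Introduction

This paper determines how little mass the occupation measure of super-Brownian motion can give to a small ball centred in its range. At typical points, the order of magnitude is known in high dimensions. Duquesne [7] proved that for $d\ge5$ the lower density with respect to $r^4(\log\log 1/r)^{-3}$ is constant almost everywhere, and Duhalde and Duquesne [6] extended this to general branching mechanisms.

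The exceptional points, where the mass is much smaller, are called thin. For Brownian motion, Dembo, Peres, Rosen and Zeitouni [5] found their gauge $r^2/\log(1/r)$ and their dimension spectrum. For super-Brownian motion, Perkins and Taylor [17] and Blath and Mörters [3] studied exceptional points of the measure at a fixed time. Duquesne and Wang [8] found, up to constants, the mass of the smallest balls in the genealogical tree. To our knowledge, the thin point problem for the occupation measure was open in every dimension $d\geq 2$. We solve it with exact constants.

Let us state the results. Let $(Z_t)$ be, under $\mathbf P_\mu$, a super-Brownian motion started from a finite measure $\mu$ on $\mathbb R^d$, with branching parameter $\beta>0$. Thus $\mathbf E_\mu[e^{-\langle Z_t,f\rangle}]=e^{-\langle\mu,w_t\rangle}$, where $\partial_tw=\frac12\Delta w-2\beta w^2$ and $w_0=f$. Its occupation measure and its range are
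$$\mathbf M=\int_0^\infty Z_t\,dt,\qquad \mathbf R=\operatorname{supp}\mathbf M .$$
We set
$$h(r)=\frac{r^4}{(\log 1/r)^3},\qquad \theta(a)=\tfrac32\,a^{-1/3},$$
and
$$\delta=\begin{cases}4-2\sqrt2& d=2,\\ (9-\sqrt{17})/2& d=3,\\ 4& d\ge4,\end{cases}\qquad\qquad a_d=\Big(\frac3{2\delta}\Big)^3 .$$
Note that $\theta(a_d)=\delta$. For $d=2,3$, the number $\delta$ is the dimension of $\partial\mathbf R$, by Mytnik and Perkins [16] and Hong, Mytnik and Perkins [9]. We write $\dim$ for Hausdorff dimension, with $\dim\emptyset=0$. Balls $B(x,r)$ are open.

**Theorem 1.1** *Let $d\ge2$ and $a\ge a_d$. Then $\mathbf P_\mu$-a.s., for every open set $U$ that meets $\partial\mathbf R$ and lies at positive distance from $\operatorname{supp}\mu$,*
$$\lim_{r\to0}\ \inf_{x\in\mathbf R\cap U}\frac{\mathbf M(B(x,r))}{h(r)}=\beta a_d$$
*and*
$$\dim\Big\{x\in\mathbf R\cap U:\ \liminf_{r\to0}\frac{\mathbf M(B(x,r))}{h(r)}=\beta a\Big\}=\delta-\tfrac32\,a^{-1/3}.$$

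When $d\ge4$, the range has empty interior off $\operatorname{supp}\mu$, so it suffices that $U$ meets $\mathbf R$. When $d=2,3$, this does not suffice, because $\mathbf M$ has a continuous density there (see [9]).

Theorem 1.1 is deduced from two results on the Brownian snake under its excursion measure $\mathbb N_0$. Let $(\widehat W_s,\,0\le s\le\sigma)$ be the endpoint process, $\mathcal R$ its range and $\mathcal M$ its occupation measure. We set
$$\Lambda(x)=\liminf_{r\to0}\frac{\mathcal M(B(x,r))}{h(r)} .$$

**Theorem 1.2** *Let $d\ge2$. Then $\mathbb N_0$-a.e., for every open set $U$ that meets $\partial\mathcal R$,*
$$\lim_{r\to0}\ \inf_{x\in\mathcal R\cap U}\frac{\mathcal M(B(x,r))}{h(r)}=a_d .$$

**Theorem 1.3** *Let $d\ge2$ and $a\ge a_d$. Then $\mathbb N_0$-a.e., for every open set $U$ that meets $\partial\mathcal R$,*
$$\dim\{x\in\mathcal R\cap U:\Lambda(x)=a\}=\delta-\theta(a).$$

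One may take $U=\mathbb R^d$. Both statements are scale invariant, so they also hold under $\mathbb N_0(\,\cdot\mid\sigma=1)$, that is, for the integrated super-Brownian excursion.

Our estimates also apply to the Brownian sphere $(\mathbf m,D,\mathrm{Vol})$, normalised as in Le Gall [13]. The best uniform lower bound we know for the volume of its balls is $r^4(\log 1/r)^{-6-u}$ for every $u>0$, due to Andres, Kajino, Kavvadias and Miller [2, Theorem 4.1]. We obtain the exact asymptotics.

**Theorem 1.4** *Almost surely,*
$$\lim_{r\to0}\ \inf_{x\in\mathbf m}\frac{\mathrm{Vol}(B_D(x,r))}{h(r)}=\frac{27}{512}.$$

The paper proceeds as follows. Section 2.1 collects facts on the Brownian snake. In Section 2.2 we define good balls and prove a branching property for them, which replaces two-point estimates. Section 2.3 contains the one-point estimates. These use the Palm formula and a Laplace exponent of order $\lambda^{1/4}$, as in [7], together with the inverse square potentials of Abraham and Werner [1] and of [16]. Section 3 proves Theorems 1.2, 1.3 and 1.4, with a zero-one argument adapted from [9]. Section 4 proves Theorem 1.1.

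## 2 Notation and preliminary results.

The letters $c,C$ denote positive constants that may change from line to line. Under $\mathbf P_x$, $\xi$ is a Brownian motion in $\mathbb R^d$ started from $x$. We denote by $\mathsf G$ a standard real Gaussian variable.

Set $c_d=(4-d)_+/2$. For $\gamma\ge0$, let $q(\gamma)\geq 0\geq -p(\gamma)$ be the roots of $k(k+d-2)=8\gamma$, so that $p(\gamma)=q(\gamma)+d-2$. We write $q=q(c_d)$. Then $q=4$ if $d=1$, and $q=4-\delta$ if $d\ge2$.

### 2.1 The Brownian snake.

Here $d\ge1$. Facts stated without a reference can be found in Le Gall [12].

• *Basic properties.* Under $\mathbb N_x$, the snake $W_s$ is a path started from $x$, with lifetime $H_s$ and endpoint $\widehat W_s$. The process $H$ is a Brownian excursion of duration $\sigma$, normalised by
$$\mathbb N_x(1-e^{-\lambda\sigma})=\sqrt{\lambda/2}.\tag{1}$$
We have $\mathcal R=\operatorname{supp}\mathcal M$. The process $\widehat W$ is Hölder continuous of every order less than $1/4$. By Kolmogorov's criterion, its Hölder constants have moments of all orders on $\{1\le\sigma\le2\}$, and so does $\sup H$.

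Multiplying space by $\rho$, lifetimes by $\rho^2$ and time by $\rho^4$ maps $\mathbb N_x$ to $\rho^2\mathbb N_{\rho x}$. In particular,
$$\mathbb N_x(\mathcal R\not\subset B(x,\rho))=C\rho^{-2}.\tag{2}$$

Given $\sigma$, the measure $\mathbb N_0$ is invariant under re-rooting at a fixed time $s$. This operation translates $\mathcal M$ by $-\widehat W_s$. See [14, Theorem 2.3] for $d=1$. The general case follows because the coordinates of $\widehat W$ are independent given $H$.

• *Hitting probabilities.* For $|x|>\rho$, set $u_\rho(x)=\mathbb N_x(\mathcal R\cap\overline B(0,\rho)\ne\emptyset)$. Then $u_\rho(x)=\rho^{-2}u_1(x/\rho)$, and $u_1$ is continuous. Moreover,
$$\mathbb N_x(0\in\mathcal R)=c_d|x|^{-2},\qquad\lim_{|x|\to\infty}|x|^2u_1(x)=c_d.\tag{3}$$
The second formula follows from the first by scaling, since $\mathcal R$ is compact.

• *Markov property and Palm decomposition.* Fix $s>0$ and work on $\{s<\sigma\}$. After time $s$, the excursions of $H$ above its running minimum code sub-snakes $W^j$, grafted on the path $W_s$ at heights $t_j$. Given the past, the pairs $(t_j,W^j)$ form a Poisson measure with intensity $2\cdot\mathbf 1_{[0,H_s]}(t)\,dt\,\mathbb N_{W_s(t)}$ [12, Lemma V.5].

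Let $\mathcal N_s$ be the point measure of the sub-snakes grafted on both sides of $W_s$. Bismut's decomposition of $H$ then gives, for $\Phi\geq0$,
$$\mathbb N_x\Big(\int_0^\sigma\Phi(W_s,\mathcal N_s)\,ds\Big)=\int_0^\infty\mathbf E_x\big[\Phi(\xi|_{[0,t]},\mathcal N|_{[0,t]})\big]\,dt,\tag{4}$$
where, given $\xi$, the measure $\mathcal N$ is Poisson with intensity $4\,dt\,\mathbb N_{\xi_t}$. The measure $\mathcal M$ is the sum of the occupation measures of the sub-snakes. By (1),
$$\text{the total duration grafted by }\mathcal N\text{ on an interval of length }t\text{ has the law of }4t^2/\mathsf G^2.\tag{5}$$
We shall also use Harris's inequality: decreasing events for a Poisson measure are positively correlated [10, Chapter 20].

• *Special Markov property.* Let $F$ be a finite union of disjoint closed balls and let $x\notin F$. Denote by $\tau_F(w)$ the hitting time of $F$ by a path $w$. Each component of $\{s:\tau_F(W_s)<H_s\}$ codes a snake started from $\partial F$, which we call an *excursion beyond $F$*. Deleting these components gives the *truncated snake*, which generates a $\sigma$-field $\mathcal E_F$.

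There is a finite $\mathcal E_F$-measurable measure $\mathcal Z^F$ on $\partial F$, called the exit measure, with the following property. Under $\mathbb N_x$ and given $\mathcal E_F$, the excursions beyond $F$ form a Poisson measure with intensity $\int\mathcal Z^F(dy)\,\mathbb N_y$. See Le Gall [11, Proposition 2.3 and Corollary 2.8].

### 2.2 Good balls.

Here $d\geq2$. For a ball $b=B(z,\rho)$, we write $\lambda b=B(z,\lambda\rho)$ and
$$A_b=\{\mathcal R\subset2b,\ \mathcal R\cap\tfrac12b\ne\emptyset\}.$$
For $y\in\partial b$, we have $\mathbb N_y(A_b)=c\rho^{-2}$, where $c$ is finite by (2) and positive by (4). We set $Q^b_y=\mathbb N_y(\,\cdot\mid A_b)$, and we write $Q_y$ when $b=B(0,1)$.

Consider a snake started outside $\overline{2b}$. We say that $b$ is *good* if all the excursions beyond $\overline b$ stay in $2b$ and exactly one of them meets $\frac12b$. We denote this excursion by $W^b$. If $b$ is good, then $W$ and $W^b$ have the same range and the same occupation measure in $\frac12b$.

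**Lemma 2.1** *Let $b_1,\dots,b_k$ be balls such that the closed balls $\overline{2b_i}$ are disjoint and contained in $B(0,1/2)$. Let $|y|=1$ and let $W$ have law $Q_y$. Let $I$ be the set of indices of the good balls. For $i\in I$, let $y_i$ be the starting point of $W^{b_i}$. Set*
$$\mathcal M'=\mathcal M-\sum_{i\in I}\mathcal M_{W^{b_i}} .$$
*Given $I$, $(y_i)_{i\in I}$ and $\mathcal M'$, the snakes $W^{b_i}$ are independent, with laws $Q^{b_i}_{y_i}$.*

**Proof:** Fix a nonempty set $J$ of indices and put $F=\bigcup_{i\in J}\overline{b_i}$. Let $C_J$ be the event that, for each $i\in J$, all excursions beyond $F$ started from $\partial b_i$ stay in $2b_i$, and exactly one of them meets $\frac12b_i$.

Suppose that $C_J$ holds, or that $J\subset I$. In both cases no path $W_s$ meets two of the balls $\overline{b_i}$, $i\in J$. So the excursions beyond $F$ started from $\partial b_i$ are exactly the excursions beyond $\overline{b_i}$. Hence $C_J=\{J\subset I\}$.

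Now argue on $C_J$ and let $j\notin J$. The excursions beyond $F$ avoid $\overline{2b_j}$. An excursion beyond $\overline{b_j}$ that avoids $F$ is unchanged by the truncation at $F$. One that meets $F$ leaves $2b_j$, and so does its truncation. Therefore $b_j$ is good for $W$ if and only if it is good for the truncated snake. Similarly, $A_{B(0,1)}$ holds if and only if the truncated snake stays in $B(0,2)$. Thus
$$A_{B(0,1)}\cap\{I=J\}=A'\cap C_J\quad\text{for some }A'\in\mathcal E_F .$$

Apply the special Markov property under $\mathbb N_y$. Given $\mathcal E_F$ and $C_J$, the excursions $W^{b_i}$, $i\in J$, are independent of each other and of the remaining excursions. The law of $W^{b_i}$ is proportional to $\int_{\partial b_i}\mathcal Z^F(dx)\,Q^{b_i}_x$. Since $\mathcal M'$ is a function of the truncated snake and of the remaining excursions, the lemma follows. ∎

### 2.3 Estimates.

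We begin with a bound on the duration of a confined snake.

**Lemma 2.2** *For $d\geq2$, $|y|=1$ and $t>0$, we have $Q_y(\sigma>t)\le Ce^{-ct}$.*

**Proof:** By the moment formula [12, Chapter IV], $\mathbb N_y(\sigma^k;\mathcal R\subset B(0,2))$ is at most $2^{k-1}k!$ times a sum over the binary plane trees with $k$ leaves. Each term is the integral, over the $2k-1$ edge lengths, of the probability that Brownian motion indexed by the tree stays in $B(0,2)$.

The mean exit time of $B(0,2)$ is at most 4, so each integration contributes a factor at most 4. There are at most $4^k$ trees. Hence $Q_y(\sigma^k)\le C^kk!$, which gives the result. ∎

The next lemma bounds the time spent at thin points. The case $d=1$ is needed for Theorem 1.4.

**Lemma 2.3** *Let $d\ge1$ and $a,\ell,\alpha>0$. For all small enough $r$ and all $K>0$,*
$$\mathbb N_0\Big(\int_0^\sigma\mathbf 1\big\{|\widehat W_s|\ge\ell,\ H_s\le K,\ \mathcal M(B(\widehat W_s,r))\le ah(r)\big\}\,ds\Big)\le K\,r^{\,q+\theta(a)-\alpha}.$$

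**Proof:** For $\lambda>0$, set $v(x)=\mathbb N_x(1-e^{-\lambda\mathcal M(B(0,1))})$. Let $T_\rho$ be the exit time of $B(0,\rho)$. We use (4), reverse time in $\xi$, and rescale by $1/r$. This gives
$$\mathbb N_0\Big(\int_0^\sigma\mathbf 1_{\{|\widehat W_s|\ge\ell,\,H_s\le K\}}\,e^{-\lambda r^{-4}\mathcal M(B(\widehat W_s,r))}ds\Big)\le K\,\mathbf E_0\Big[e^{-4\int_0^{T_{\ell/r}}v(\xi_t)dt}\Big].\tag{6}$$

Fix $\eta\in(0,1/2)$ and take $\lambda$ large. By (1) and (2),
$$v(x)\ge\sqrt{\lambda/2}-C\eta^{-2}\ge(1-\eta)\sqrt{\lambda/2},\qquad|x|\le1-\eta.\tag{7}$$
In particular, $v\ge c_d|\cdot|^{-2}$ on the boundary of $F=\overline B(0,1/2)$. For $|x|>1/2$, the special Markov property and (3) then give
$$v(x)\ge\mathbb N_x\big(1-e^{-\langle\mathcal Z^F,v\rangle}\big)\ge\mathbb N_x\big(1-e^{-\langle\mathcal Z^F,\,c_d|\cdot|^{-2}\rangle}\big)=\mathbb N_x(0\in\mathcal R)=c_d|x|^{-2}.\tag{8}$$

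Let $\varphi$ be a positive $C^2$ function equal to $|x|^q$ for $|x|\ge1/2$. There it satisfies $\frac12\Delta\varphi=4c_d|x|^{-2}\varphi$. By (7) and (8), $\frac12\Delta\varphi\le4v\varphi$ on $\mathbb R^d$ for large $\lambda$. So $\varphi(\xi_t)\exp(-4\int_0^tv(\xi_u)du)$ is a supermartingale, and
$$\mathbf E_x\Big[e^{-4\int_0^{T_{\ell/r}}v(\xi_t)dt}\Big]\le(r/\ell)^q,\qquad|x|=1-\eta.\tag{9}$$

Choose a finite set of unit vectors such that every unit vector has scalar product at least $1-\eta$ with one of them. Projecting $\xi$ on these vectors gives
$$\mathbf E_0[e^{-\nu T_\rho}]\le C_\eta\,e^{-(1-\eta)\rho\sqrt{2\nu}},\qquad\nu,\rho>0 .$$
Combine this with (7), (9) and the Markov property at $T_{1-\eta}$. The right side of (6) is then at most
$$C_\eta K\,(r/\ell)^q\exp\big(-(1-\eta)^3(32\lambda)^{1/4}\big).$$

Now take $\lambda=\frac12a^{-4/3}(\log1/r)^4$. Then
$$(32\lambda)^{1/4}=2a^{-1/3}\log\tfrac1r,\qquad\lambda r^{-4}ah(r)=\tfrac12a^{-1/3}\log\tfrac1r .$$
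Markov's inequality gives the result when $\eta$ is small enough. ∎

We now prove the matching lower bounds. For $\rho,\varepsilon\le1/16$, set
$$\pi(\rho)=\inf_{|y|=1,\ |z|\le1/4}Q_y\big(B(z,\rho)\text{ is good}\big),$$
$$\pi'(\varepsilon)=\inf_{|y|=1}Q_y\big(B(0,\varepsilon)\text{ is good},\ \mathcal M(B(0,1/2))\le\varepsilon/16\big).$$

**Lemma 2.4** *Let $d\ge2$. As $\rho$ and $\varepsilon$ tend to $0$,*
$$\pi(\rho)\ge\rho^{\,d-\delta+o(1)},\qquad\pi'(\varepsilon)\ge\exp\big(-(\tfrac32+o(1))\,\varepsilon^{-1/3}\big).$$

**Proof:** Fix $\eta\in(0,1/4)$, on which the constants may depend. Let $b=B(z,\rho)$ with $|z|\le1/4$ and $\rho<\eta$.

• *Step I: reduction to the spine.* Consider a snake started from $x$. If $|x-z|\le3\rho/2$, we call it *tame* when its range lies in $B(x,\rho/2)$. Otherwise we call it tame when its range lies in $B(x,\eta)\setminus\overline b$. Put $V(x)=\mathbb N_x(\text{not tame})$. By (2), for $|x|\le3/2$,
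$$V(x)\le C(\rho\vee|x-z|)^{-2},\qquad\text{and}\qquad V(x)\le C+u_\rho(x-z)\ \text{ if }|x-z|>\tfrac32\rho.\tag{10}$$

Let $T$ be the hitting time of $\overline b$ by $\xi$. Let $\Gamma$ be the event that $\xi$ reaches $\overline b$ before leaving $B(0,3/2)$ and that all sub-snakes grafted on $[0,T]$ are tame. Given $\xi$, the second condition has probability $\exp(-4\int_0^TV(\xi_u)du)$.

In (4), we impose $\Gamma$ and the following further conditions.

- The time $t$ lies in $(T,T+\rho^2]$, the path $\xi$ stays in $\frac32b$ during $[T,t]$, and $\xi_t\in\frac12b$.
- The sub-snakes grafted on $[T,t]$ are tame and have total duration at most $\rho^4$.

Given everything up to time $T$, the probability of these conditions, integrated in $t$, equals $c\rho^2$. This follows from scaling, and $c>0$ by Harris's inequality.

When all the conditions hold, $A_{B(0,1)}$ occurs. A sub-snake grafted before $T$ either avoids $\overline b$ or stays in $2b\setminus\frac12b$. Everything after $T$ forms a single excursion beyond $\overline b$, which stays in $2b$ and meets $\frac12b$. So $b$ is good and $\mathcal M(\frac12b)\le\rho^4$.

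For any event $E$, we have $\mathbb N_y(E)\ge\rho^{-4}\,\mathbb N_y(\mathcal M(\frac12b);E,\mathcal M(\frac12b)\le\rho^4)$. Hence (4) gives
$$Q_y(E)\ge c\rho^{-2}\,\mathbf P_y(\Gamma')\tag{11}$$
whenever $\Gamma'\subset\Gamma$ depends on $(\xi,\mathcal N)$ up to time $T$ and, together with the further conditions, implies $E$.

• *Step II: the bound on $\pi$.* We take $\Gamma'=\Gamma$. Fix $\gamma>c_d$. By (3) and (10), there are $L\ge2$ and $\ell\in(0,1/4)$, independent of $\rho$, such that
$$V(x)\le\gamma|x-z|^{-2}\quad\text{for }L\rho\le|x-z|\le\ell .$$

We bring $\xi$ to $\overline b$ in three stages. First, it reaches distance $\ell/2$ from $z$ before time 1, without leaving $B(0,3/2)$. Second, it reaches distance $L\rho$ before distance $\ell$. Third, it reaches $\overline b$ within time $\rho^2$, without leaving $B(z,2L\rho)$.

By (10), the first and third stages contribute factors bounded below to $\mathbf P_y(\Gamma)$. For the second, consider
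$$\psi(u)=(u/\ell)^{-p(\gamma)}-(u/\ell)^{q(\gamma)} .$$
The function $\psi(|x-z|)$ solves $\frac12\Delta\psi=4\gamma|x-z|^{-2}\psi$, and $\psi(\ell)=0$. By optional stopping, the second stage contributes at least $\psi(\ell/2)/\psi(L\rho)\ge c\rho^{p(\gamma)}$.

Thus $\pi(\rho)\ge c\rho^{p(\gamma)-2}$ for small $\rho$. As $\gamma$ decreases to $c_d$, the exponent tends to $q+d-4=d-\delta$.

• *Step III: the bound on $\pi'$.* We take $z=0$ and $\rho=\varepsilon$. Set $t_0=\varepsilon^{1/3}/8$ and $\zeta_j=\max(2^{-j}\sqrt{t_0},\varepsilon)$. We ask that $\xi$ stay in $B(0,3/2)$ and do the following.

1. It reaches the sphere of radius $\frac12+\eta$ for the first time at a time $S\le1$.
2. It reaches the sphere of radius $\zeta_0$ before time $S+t_0$.
3. For each $j$ with $\zeta_j>\varepsilon$, it passes from radius $\zeta_j$ to radius $\zeta_{j+1}$ within time $\eta\zeta_j^2$, without leaving $B(0,2\zeta_j)$.

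The first requirement has probability at least $c$. The second holds if $\xi$ stays within distance $\sqrt{t_0}$ of the straight path that goes from $\xi_S$ to $0$ in time $t_0$. By the Cameron–Martin formula and symmetry, this has probability at least
$$c\exp\Big(-\frac{(1/2+\eta)^2}{2t_0}\Big)=c\exp\big(-(1+2\eta)^2\varepsilon^{-1/3}\big).$$
The third requirement consists of $O(\log1/\varepsilon)$ stages, each of probability at least $c$.

On these events, $T-S\le(1+2\eta)t_0$. Also $\int_0^TV(\xi_u)du\le C\log(1/\varepsilon)$, by (10).

We further ask that the total duration grafted on $[S,T]$ be at most $\varepsilon/16-\varepsilon^4$. By (5), given $\xi$, this has probability at least
$$\mathbf P\Big(|\mathsf G|\ge\frac{2(1+2\eta)t_0}{\sqrt{\varepsilon/16-\varepsilon^4}}\Big)=\exp\Big(-\big(\tfrac12(1+2\eta)^2+o(1)\big)\varepsilon^{-1/3}\Big).$$

Let $\Gamma'$ be the intersection of $\Gamma$ with all these events. Harris's inequality, applied given $\xi$, yields
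$$\mathbf P_y(\Gamma')\ge\exp\big(-(\tfrac32(1+2\eta)^2+o(1))\,\varepsilon^{-1/3}\big).$$
Tame sub-snakes grafted before $S$ avoid $B(0,1/2)$. So $\Gamma'$ and the conditions of Step I imply $\mathcal M(B(0,1/2))\le\varepsilon/16$. We apply (11) and let $\eta$ tend to $0$. ∎

## 3 Proof of the results.

### 3.1 Proof of Theorems 1.2 and 1.3.

Here $d\ge2$. We first prove the bounds that follow from a covering argument.

**Lemma 3.1** *$\mathbb N_0$-a.e.,*
$$\liminf_{r\to0}\ \inf_{x\in\mathcal R}\frac{\mathcal M(B(x,r))}{h(r)}\ge a_d,$$
*and $\dim\{x\in\mathcal R:\Lambda(x)\le a\}\le\delta-\theta(a)$ for every $a\ge a_d$.*

**Proof:** Fix $a,\ell>0$ and $\alpha\in(0,1/2)$. Set $r_n=(1-\alpha)^n$, $a'=(1-\alpha)^{-9}a$ and
$$S_n=\big\{s\in[0,\sigma]:\ |\widehat W_s|\ge\ell,\ \mathcal M(B(\widehat W_s,r_n))\le a'h(r_n)\big\}.$$
Apply Lemma 2.3 with $\alpha/2$, and the Borel–Cantelli lemma on each event $\{\sup H\le K\}$. We find that a.e., for large $n$, the Lebesgue measure of $S_n$ is at most $r_n^{q+\theta(a')-\alpha}$.

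Cut $[0,\sigma]$ into intervals with lengths between $r_n^{4+\alpha}$ and $2r_n^{4+\alpha}$. For large $n$, Hölder continuity shows that $\widehat W$ oscillates by at most $r_{n-1}-r_n$ on each of them. Call such an interval *bad* if it contains a time $s$ such that
$$|\widehat W_s|\ge2\ell\quad\text{and}\quad\mathcal M(B(\widehat W_s,r))\le ah(r)\ \text{ for some }r\in[r_{n-1},r_{n-2}].$$
For large $n$, every bad interval lies in $S_n$. So there are at most $r_n^{\theta(a')-\delta-2\alpha}$ bad intervals.

Suppose $a>a_d$. A point of $\mathcal R$ with $|x|\ge2\ell$ and $\Lambda(x)<a$ lies in the image of a bad interval for infinitely many $n$. These images have diameter at most $r_n$. So the set of such points has dimension at most $\delta-\theta(a')+2\alpha$. Letting $\alpha$ and $\ell$ tend to $0$, and using rational values of $a$, we get the second assertion.

Suppose $a<a_d$. If $\alpha$ is small, there are eventually no bad intervals. This proves the first assertion with the infimum restricted to $|x|\ge2\ell$, for every $\ell>0$. By re-rooting at time $\sigma/2$, it also holds with the restriction $|x-\widehat W_{\sigma/2}|\ge2\ell$. Since $\widehat W_{\sigma/2}\ne0$ a.e., the two regions cover $\mathbb R^d$ when $\ell$ is small. ∎

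For the converse bounds, we build under $Q_y$ a tree of nested good balls. We use two kinds of steps, which we describe for the unit ball.

- In an *ordinary step of ratio $\rho$*, the candidates are the balls $B(z,\rho)$ with $z\in5\rho\,\mathbb Z^d\cap B(0,1/4)$. A candidate succeeds if it is good. This has probability at least $\pi(\rho)$.
- In a *thin step of ratio $\varepsilon$*, the only candidate is $B(0,\varepsilon)$. It succeeds if it is good and $\mathcal M'(B(0,1/2))\le\varepsilon/16$, with $\mathcal M'$ as in Lemma 2.1. This has probability at least $\pi'(\varepsilon)$.

Fix a sequence of steps. Step $n$ has ratio $\rho_n\leq1/16$ and $K_n$ candidates, and $\pi_n>0$ denotes the above lower bound on their success probability. Set
$$r_n=\rho_1\cdots\rho_n,\qquad m_n=K_1\pi_1\cdots K_n\pi_n,\qquad r_0=m_0=1 .$$

We define families $\mathcal T_n$ of balls of radius $r_n$, each ball $b$ carrying a snake $W^b$. The family $\mathcal T_0$ consists of $B(0,1)$, which carries $W$. For $b\in\mathcal T_{n-1}$, we apply step $n$, rescaled to $b$, to the snake $W^b$. A successful candidate is then retained according to an independent coin. Its bias is chosen so that, given the starting point of $W^b$, the candidate is retained with probability exactly $\pi_n$. The retained balls form $\mathcal T_n$.

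Let $\mathcal F_n$ be generated by $\mathcal T_0,\dots,\mathcal T_n$ and the starting points of their snakes. By Lemma 2.1 and induction, given $\mathcal F_n$, the snakes $W^b$, $b\in\mathcal T_n$, are independent, and $W^b$ has law $Q^b_x$ if it starts from $x$. Moreover, $\mathcal M=\mathcal M_{W^b}$ in $\frac12b$. Every retained ball meets $\mathcal R$, so
$$\mathcal K=\bigcap_n\bigcup_{b\in\mathcal T_n}\overline b\ \subset\ \mathcal R\cap B(0,1/2).$$

The next lemma is the usual second moment argument for percolation on a tree (see Lyons [15]). The $\kappa$-energy of a measure $\nu$ is $I_\kappa(\nu)=\iint|x-x'|^{-\kappa}\nu(dx)\nu(dx')$.

**Lemma 3.2** *Let $0<\kappa_0\le d$, and assume that*
$$\sum_{k\ge0}\frac{r_{k+1}^{-\kappa}}{m_k\pi_{k+1}}<\infty\quad\text{for all }\kappa\in[0,\kappa_0).\tag{12}$$
*With positive probability, $\#\mathcal T_n/m_n$ has a positive limit and $\mathcal K$ carries a nonzero measure whose $\kappa$-energy is finite for all $\kappa<\kappa_0$.*

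**Proof:** There are $K_1\cdots K_n$ possible balls at level $n$. Each belongs to $\mathcal T_n$ with probability $\pi_1\cdots\pi_n$. Two of them whose last common ancestor is at level $k<n$ both belong to $\mathcal T_n$ with probability at most
$$\pi_1\cdots\pi_{k+1}\,(\pi_{k+2}\cdots\pi_n)^2 .$$
Such balls are at distance at least $r_{k+1}$. They form a proportion at most $1/(K_1\cdots K_k)$ of all pairs.

Let $\nu_n$ be $m_n^{-1}$ times the sum of the uniform probability measures on the balls of $\mathcal T_n$. For $0\le\kappa<\kappa_0$, we get
$$\mathbf E[I_\kappa(\nu_n)]\le\sum_{k<n}\frac{r_{k+1}^{-\kappa}}{m_k\pi_{k+1}}+C_\kappa\frac{r_n^{-\kappa}}{m_n},$$
which is bounded in $n$.

For a possible ball $b$ at level $k$, the sequence $(\nu_n(b))_{n\ge k}$ is a nonnegative martingale. So $\nu_n$ converges weakly, almost surely, to a measure $\nu$ carried by $\mathcal K$. The case $\kappa=0$ shows that the total mass $\#\mathcal T_n/m_n$ is bounded in $L^2$. Hence $\nu\ne0$ with positive probability. The energies of $\nu$ are finite by lower semicontinuity and Fatou's lemma. ∎

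Let $a>a_d$ and let $O$ be an open set. We say that $\mathcal P_a(O)$ holds if the following two statements are true.

- **(P1)** $\ \limsup_{r\to0}\ \inf\{\mathcal M(B(x,r))/h(r):\ x\in\mathcal R,\ B(x,r)\subset O\}\le a$.
- **(P2)** The set $\{x\in\mathcal R\cap O:\Lambda(x)\le a\}$ carries a probability measure whose $\kappa$-energy is finite for all $\kappa<\delta-\theta(a)$.

This property depends only on the restriction of $\mathcal M$ to $O$, and it is increasing in $O$. It is preserved by isometries and by the scaling of the snake. It defines an analytic set of measures, so it is universally measurable.

**Lemma 3.3** *Let $a>a_d$ and $|y|=1$. Then $Q_y(\mathcal P_a(B(0,1/2)))$ is positive and does not depend on $y$.*

**Proof:** Independence of $y$ follows from rotation invariance. Choose $n_0\ge16$ such that $\pi(\rho)\ge\rho^d$ for all $\rho\le1/n_0$.

Let $n_j=2^{j^2}$ for $j\ge j_0$, where $j_0$ is large. When $n$ is one of the $n_j$, step $n$ is thin, with ratio
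$$\rho_n=a\,\big(\log(2/r_{n-1})\big)^{-3}.$$
All other steps are ordinary, with ratio $\rho_n=1/(n+n_0)$. By induction, $\log(1/\rho_n)=O(\log n)$ and $\log(1/r_n)\sim n\log n$.

By Lemma 2.4, an ordinary step satisfies $K_n\pi_n\ge\rho_n^{-\delta+o(1)}$, and a thin step satisfies $\pi_n\ge r_n^{\theta(a)+o(1)}$. Since $\sum_{i\le j}n_i\log n_i\sim n_j\log n_j$, we obtain
$$m_k\ge m_k\pi_{k+1}\ge r_{k+1}^{-(\delta-\theta(a))+o(1)}.\tag{13}$$
So (12) holds with $\kappa_0=\delta-\theta(a)$. We work on the event of positive probability given by Lemma 3.2.

• *Step I: proof of (P2).* There are at most $r_n^{-d}$ possible balls at level $n$. By Lemma 2.2 and the Borel–Cantelli lemma, for large $n$ all the snakes $W^b$, $b\in\mathcal T_n$, have duration at most $r_n^4(\log1/r_n)^2$.

Let $x\in\mathcal K$ and let $n=n_j$ be large. Put $r=r_{n-1}/2$ and $\varepsilon=\rho_n$, so that $\varepsilon r^4=ah(r)$ and $r_n=2\varepsilon r$. Let $z$ be the centre of the ball of $\mathcal T_n$ that contains $x$. The definition of a thin step gives
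$$\mathcal M\big(B(x,(1-2\varepsilon)r)\big)\le\mathcal M(B(z,r))\le ah(r)+(2\varepsilon r)^4(\log1/r_n)^2=(a+o(1))\,h(r).$$
Hence $\Lambda\le a$ on $\mathcal K$, which proves (P2).

• *Step II: (P1) has positive probability.* For this step only, consider a second construction in which every step is ordinary, with $\rho_n=1/(n+n_0)$. Then (12) holds with $\kappa_0=\delta$. So $\#\mathcal T_n\ge r_n^{-\delta+o(1)}$ with positive probability.

For small $r$, put $\varepsilon=a(\log1/r)^{-3}$, and let $n$ be the largest integer such that $r_n\ge2n_0r$. Then $r_n=r^{1+o(1)}$. Let $b\in\mathcal T_n$ have centre $z$. Consider the event that $B(z,2r)$ is good for $W^b$, and that its distinguished excursion, once rescaled, satisfies the event defining $\pi'(\varepsilon)$. On this event,
$$\mathcal M(B(z,r))\le ah(r)\quad\text{and}\quad\mathcal R\cap B(z,\varepsilon r)\ne\emptyset.\tag{14}$$

Given $\mathcal F_n$, these events are independent as $b$ varies. By Lemmas 2.1 and 2.4, each has probability at least $\pi(2r/r_n)\,\pi'(\varepsilon)\ge r^{\theta(a)+o(1)}$.

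Fix $\kappa\in(\theta(a),\delta)$. The probability that $\#\mathcal T_n\ge r^{-\kappa}$ and that none of these events occurs is at most $\exp(-r^{\theta(a)-\kappa+o(1)})$. This is summable along $r=1/i$, $i\geq2$. Thus, with positive probability, (14) holds for some $z$ for all such small $r$.

When (14) holds, some $x\in\mathcal R$ satisfies $B(x,(1-\varepsilon)r)\subset B(z,r)$. Since $\varepsilon\to0$ and the ratio of consecutive radii tends to 1, (P1) follows. So (P1) holds in $B(0,1/2)$ with a probability $p_0>0$, which does not depend on $y$.

• *Step III: conclusion.* Return to the first construction. If $W^b$ satisfies (P1) in $\frac12b$ for some $b\in\mathcal T_n$, then $W$ satisfies (P1) in $B(0,1/2)$. So, given $\mathcal F_n$, (P1) fails with probability at most $(1-p_0)^{\#\mathcal T_n}$. On the event of Lemma 3.2, $\#\mathcal T_n\to\infty$ by (13). Hence both (P1) and (P2) hold almost surely on that event. ∎

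We now turn this into an almost sure statement. As in [9], we explore the snake from outside a shrinking ball.

**Lemma 3.4** *Let $a>a_d$ and $z\in\mathbb R^d$, and let $0<\ell_1<\ell_2<|z|$ be dyadic numbers. Put $\chi=\operatorname{dist}(z,\mathcal R)$. Then $\mathcal P_a(B(z,\ell_2))$ holds $\mathbb N_0$-a.e. on $\Omega=\{\ell_1<\chi\le\ell_2\}$.*

**Proof:** By (2), $\mathbb N_0(\chi\le\ell_2)<\infty$. Let $\eta=2^{-n}$ be small. Then $\Omega$ is a disjoint union of events
$$\Omega_k=\{k\eta<\chi\le(k+1)\eta\}.$$
Put $F_k=\overline B(z,(k+\frac98)\eta)$ and $Y_k=\eta^{-2}\langle\mathcal Z^{F_k},1\rangle$, and let $Y=Y_k$ on $\Omega_k$. Let $\mathcal G_\eta$ be the $\sigma$-field on $\Omega$ generated by the sets $\Omega_k\cap A$, with $A\in\mathcal E_{F_k}$.

For $y\in\partial F_k$ and an integer $L\geq0$, set
$$f=\eta^2\,\mathbb N_y\big(k\eta<\chi\le(k+1)\eta\big),\qquad g_L=\eta^2\,\mathbb N_y\big(\chi\le(k-L)\eta\big).$$
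These numbers do not depend on $y$.

Let $b_y$ be the ball of radius $\eta/4$ that is internally tangent to $F_k$ at $y$. Then $\frac12b_y\subset B(z,(k+1)\eta)$, and $2b_y$ avoids $\overline B(z,k\eta)$. By Lemma 3.3 and (2),
$$0<c_1:=\eta^2\,\mathbb N_y\big(A_{b_y}\cap\mathcal P_a(\tfrac12b_y)\big)\le f\le C,\tag{15}$$
where $c_1$ does not depend on $k$ or $\eta$. Using a tangent ball of radius $3\eta$ gives, in the same way, $g_0\ge c_2>0$. By (2), we can fix $L$ such that $g_L\le c_2/2$.

• *Step I: $Y$ is tight.* By the special Markov property,
$$\mathbb N_0(\Omega_k;Y_k>K)\le\mathbb N_0(e^{-g_0Y_k};Y_k>K)\le\frac{\mathbb N_0(e^{-g_LY_k}-e^{-g_0Y_k})}{e^{c_2K/2}-1}=\frac{\mathbb N_0((k-L)\eta<\chi\le k\eta)}{e^{c_2K/2}-1}.$$
Summing over $k$ gives, uniformly in $\eta$,
$$\mathbb N_0(\Omega;Y>K)\le\frac{L\,\mathbb N_0(\chi\le\ell_2)}{e^{c_2K/2}-1}.\tag{16}$$

• *Step II: a conditional lower bound.* Work on $\Omega_k$ and condition on $\mathcal G_\eta$. The excursions beyond $F_k$ that meet $\overline B(z,(k+1)\eta)$ form a Poisson measure of mean mass $fY$, conditioned to be nonzero. The other excursions form an independent Poisson measure.

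Suppose there is exactly one excursion of the first kind, and that it belongs to $A_{b_y}\cap\mathcal P_a(\frac12b_y)$, where $y$ is its starting point. No other excursion meets $\frac12b_y$, so $\mathcal P_a(B(z,\ell_2))$ holds. By (15), on $\{Y\le K\}$,
$$\mathbb N_0\big(\mathcal P_a(B(z,\ell_2))\mid\mathcal G_\eta\big)\ge\frac{c_1Ye^{-fY}}{1-e^{-fY}}\ge ce^{-CK}.\tag{17}$$

• *Step III: conclusion.* On $\Omega_k$, let $\mathcal M_\eta$ be the occupation measure of the snake truncated at $F_k$. It is $\mathcal G_\eta$-measurable. The total mass $X$ of $\mathcal M-\mathcal M_\eta$ is the total duration of the excursions beyond $F_k$. By Step II, (1) and (15),
$$\mathbb N_0(1-e^{-X}\mid\mathcal G_\eta)\le\frac{\eta^2Y}{1-e^{-fY}}\le\eta^2(Y+1/c_1).$$
By (16), $X\to0$ in measure on $\Omega$ as $\eta\to0$.

It follows that $\mathbb N_0(\Phi(\mathcal M)\mid\mathcal G_\eta)\to\Phi(\mathcal M)$ in $L^1(\Omega)$ for every bounded continuous $\Phi$. By density, this extends to every bounded universally measurable $\Phi$.

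Let $E$ be the subset of $\Omega$ on which $\mathcal P_a(B(z,\ell_2))$ fails. Then $\mathbb N_0(E\mid\mathcal G_\eta)\to\mathbf 1_E$ in $L^1(\Omega)$. In view of (17), this forces $\mathbb N_0(E;Y\le K)\to0$ for each $K$. So $\mathbb N_0(E)$ is at most the right side of (16) for every $K$, and $\mathbb N_0(E)=0$. ∎

We can now prove Theorems 1.2 and 1.3. Let $U$ be an open set that meets $\partial\mathcal R$.

The origin is not an isolated point of $\partial\mathcal R$. Otherwise a small punctured ball around $0$, being connected, would lie either in $\mathcal R$ or in its complement. The first case contradicts $0\in\partial\mathcal R$. The second is impossible because $\mathcal R$ is connected and is not a point.

So there is $x_0\in U\cap\partial\mathcal R$ with $x_0\ne0$. Choose a rational point $z\notin\mathcal R$ close to $x_0$, and dyadic numbers $\ell_1,\ell_2$, such that
$$0<\ell_1<\operatorname{dist}(z,\mathcal R)\le\ell_2<|z|,\qquad B(z,\ell_2)\subset U .$$
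There are countably many such triples. Thus, for each $a>a_d$, Lemma 3.4 shows that a.e. $\mathcal P_a(U)$ holds for all such $U$ simultaneously.

Theorem 1.2 follows from Lemma 3.1 and from (P1), applied along a sequence of values of $a$ decreasing to $a_d$.

In Theorem 1.3, Lemma 3.1 gives the upper bound, and so it settles the case $a=a_d$. Let $a>a_d$, and let $\nu$ be the measure given by (P2). It gives no mass to Borel sets of dimension less than $\delta-\theta(a)$. By Lemma 3.1, it gives no mass to $\{x\in\mathcal R:\Lambda(x)\le a'\}$ for any $a'<a$. Hence $\nu$ is carried by $\{x\in\mathcal R\cap U:\Lambda(x)=a\}$, and this set has dimension at least $\delta-\theta(a)$. ∎

### 3.2 Proof of Theorem 1.4.

Here $d=1$. We recall the construction of the Brownian sphere from [13, Section 2.3]. With intervals understood cyclically, put
$$D^\circ(s,t)=\widehat W_s+\widehat W_t-2\max\Big(\min_{[s,t]}\widehat W,\ \min_{[t,s]}\widehat W\Big).$$
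Then $D$ is the largest pseudo-distance below $D^\circ$ that vanishes on pairs of times coding the same vertex of the tree coded by $H$. The space $\mathbf m$ is the quotient of $[0,\sigma]$ by $\{D=0\}$, and $\mathrm{Vol}$ is the image of Lebesgue measure. It has no atoms. The standard sphere corresponds to $\sigma=1$. By scaling, we may work instead under $\mathbb P=\mathbb N_0(\,\cdot\mid1\le\sigma\le2)$.

Let $s_*$ be the time at which $\widehat W$ reaches its minimum $W_*$. Let $x_*$ and $x_0$ be the images of $s_*$ and $0$. We use three facts.

- **(a)** $D(s_*,t)=\widehat W_t-W_*$. Hence $\mathrm{Vol}(B_D(x_*,r))=\mathcal M(B(W_*,r))$ and $D(x_*,x_0)=-W_*$.
- **(b)** Given $(\mathbf m,D,\mathrm{Vol})$, the points $x_*$ and $x_0$ are independent, with law $\mathrm{Vol}/\sigma$. For $x_*$, see [13, Section 2.3]. The statement on $x_0$ follows because re-rooting the snake preserves $(\mathbf m,D,\mathrm{Vol},x_*)$.
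- **(c)** $D(s,t)\ge\widehat W_s+\widehat W_t-2w$, where $w$ is the minimum of $\widehat W$ along the geodesic of the tree between $s$ and $t$. This is the cactus bound (see [4]). It holds because the right side is a pseudo-distance on the tree that is bounded by $D^\circ$.

• *Step I: the lower bound.* Fix $a_1<a_2<27/512$, so that $\theta(a_2)>4$. Fix $\ell>0$ and a small $\alpha>0$. Let
$$E_\ell=\Big\{\sup_x\mathrm{Vol}(B_D(x,2\ell))\le\sigma/2\Big\},\qquad G_r=\{x\in\mathbf m:\mathrm{Vol}(B_D(x,r))\le a_1h(r)\}.$$
Since $\mathrm{Vol}$ has no atoms, $\mathbb P(E_\ell)\to1$ as $\ell\to0$. By (a) and (b),
$$\mathbb E[\mathrm{Vol}(G_r);E_\ell]\le2\,\mathbb P(x_*\in G_r;E_\ell)\le4\,\mathbb P(x_*\in G_r;W_*\le-2\ell).\tag{18}$$

Let $\Omega_r$ be the event that $\sup H\le r^{-\alpha}$ and that $\widehat W$ oscillates by at most $\alpha r$ on every interval of length $r^{4+\alpha}$. Then $\mathbb P(\Omega_r^c)=O(r^k)$ for every $k$.

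Suppose that $\Omega_r$ holds, that $x_*\in G_r$ and that $W_*\le-2\ell$. Consider an interval of length $r^{4+\alpha}$ that contains $s_*$. If $\alpha$ and $r$ are small, every $s$ in this interval satisfies $|\widehat W_s|\ge\ell$ and
$$\mathcal M\big(B(\widehat W_s,(1-\alpha)r)\big)\le a_1h(r)\le a_2h((1-\alpha)r).$$
We apply Lemma 2.3 with $q=4$ and $K=r^{-\alpha}$. By Markov's inequality, (18) is $O(r^{\theta(a_2)-3\alpha})$.

Now suppose that $\Omega_r$ holds and that some ball of radius $(1+2\alpha)r$ has volume at most $a_1h(r)$. Take an interval of length $r^{4+\alpha}$ whose image contains its centre. Since $D\le D^\circ$, this image has diameter at most $2\alpha r$, so it lies in $G_r$. Thus $\mathrm{Vol}(G_r)\ge r^{4+\alpha}$. Therefore
$$\mathbb P\Big(E_\ell;\ \inf_x\mathrm{Vol}\big(B_D(x,(1+2\alpha)r)\big)\le a_1h(r)\Big)=O\big(r^{\theta(a_2)-4-4\alpha}\big).$$
The exponent is positive when $\alpha$ is small. We apply the Borel–Cantelli lemma along $r=(1-\alpha)^n$. Letting $\alpha\to0$, $\ell\to0$ and $a_1\to27/512$ gives the lower bound.

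• *Step II: the upper bound.* Fix $a>27/512$, so that $\theta(a)<4$, and put $\varepsilon=a(\log1/r)^{-3}$. Call a snake started from $x$ *fast* if its duration is at most $ah(r)$ and it reaches $x+r$. By scaling, (4) and (5),
$$r^2\,\mathbb N_0(\text{fast})=\mathbb N_0(\sigma\le\varepsilon,\ \max\widehat W\ge1)\ge\frac1\varepsilon\int_0^\infty\mathbf P_0(\xi_t\ge1)\,\mathbf P(4t^2/\mathsf G^2\le\varepsilon)\,dt .$$
Restrict the integral to $[t_1,(1+\varepsilon)t_1]$, where $t_1=\varepsilon^{1/3}/2$. Together with (2), this gives
$$r^{\theta(a)+o(1)}\le r^2\,\mathbb N_0(\text{fast})\le C.\tag{19}$$

Fix $0<s_1<s_2$ and $\ell>0$, and let $r^2<\ell$. Apply the Markov property under $\mathbb N_0$ at a time $s$ with $H_s\ge\ell$. Consider the sub-snakes explored after $s$ and grafted at heights in $[H_s-r^2,H_s]$. Their total duration has the law of $r^4/\mathsf G^2$.

By (19), with conditional probability at least $r^{\theta(a)+o(1)}$, exactly one of them is fast and the others have total duration at most $r^4$. For small $r$, this event is determined by time $s+2r^4$. We repeat the attempt in consecutive intervals of length $2r^4$ and obtain
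$$\mathbb N_0\big(H\ge\ell\text{ on }[s_1,s_2],\text{ no attempt succeeds}\big)\le\mathbb N_0(\sigma>s_1)\exp\big(-r^{\theta(a)-4+o(1)}\big).$$
This is summable along $r=1/i$. Taking $s_1,s_2,\ell$ rational, we see that a.e. there is a fast sub-snake for all such small $r$.

Let $[s',s'']$ be its time interval and $x$ its starting point. Choose $s\in[s',s'']$ with $\widehat W_s\ge x+r$. If $t\notin[s',s'']$, the geodesic of the tree from $s$ to $t$ passes through the root of the sub-snake. So $w\le\min(x,\widehat W_t)$ in (c), and $D(s,t)\ge\widehat W_s-x\ge r$.

Hence the ball of radius $r$ centred at the image of $s$ has volume at most $s''-s'\le ah(r)$. The ratio of consecutive radii tends to 1, so letting $a$ decrease to $27/512$ completes the proof. ∎

## 4 Proof of Theorem 1.1.

If $Z$ has branching parameter 1, then $\beta Z$ has branching parameter $\beta$. So we may assume $\beta=1$. By the snake construction [12, Chapter IV], we may write $\mathbf M=\sum_j\mathcal M_j$, where the snakes $W^j$ are the atoms of a Poisson measure with intensity $\int\mu(dx)\,\mathbb N_x$. We denote their ranges by $\mathcal R_j$.

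By (2), for every $\ell>0$, only finitely many $\mathcal R_j$ reach distance $\ell$ from $\operatorname{supp}\mu$. So $\mathbf R\cap U$ is a finite union of sets $\mathcal R_j\cap U$. Since $\mathbf M\ge\mathcal M_j$, both assertions of Lemma 3.1 hold for $\mathbf M$ on $\mathbf R\cap U$.

It remains to prove $\mathcal P_a(U)$ for $\mathbf M$, when $a>a_d$. Fix a rational point $z\notin\operatorname{supp}\mu$. The numbers $\operatorname{dist}(z,\mathcal R_j)$ that lie in $(0,\operatorname{dist}(z,\operatorname{supp}\mu))$ form a Poisson process. Its intensity has no atoms, because $u_1$ is continuous. So these numbers are a.s. distinct, simultaneously for all such $z$.

Since $U$ meets $\partial\mathbf R$, there is a rational $z\notin\mathbf R$ such that $B(z,2\operatorname{dist}(z,\mathbf R))\subset U$. We can then choose a dyadic $\ell_2<2\operatorname{dist}(z,\mathbf R)$ such that exactly one range $\mathcal R_j$ meets $B(z,\ell_2)$. In this ball, $\mathbf M=\mathcal M_j$. Lemma 3.4, translated to the starting point of $W^j$, shows that $\mathbf M$ satisfies $\mathcal P_a(B(z,\ell_2))$, and hence $\mathcal P_a(U)$.

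The last two paragraphs of Section 3.1 now apply to $\mathbf M$ and give both assertions of Theorem 1.1. ∎
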